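\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{On the additivity of the minimal M\"obius energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusner and Sullivan conjectured that the minimal M\"obius energy of a knot class, normalized to vanish for the unknot, is additive under connected sums. We prove that it is additive up to a universal factor, which depends neither on the summands nor on their number. For the proof we show that the minimal energy is comparable to a combinatorial invariant: the least sum of squares of the numbers of endpoints that occur when the knot is assembled from cabled crossings, cups and caps. We also obtain the conjectured formula up to a factor $1-\varepsilon$ for almost all pairs of knots, in a sense made precise below. The exact formula remains open.
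\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two knots tied in the same rope can be pushed apart and inspected one at a time. It is tempting to conclude that the complexity of the rope is the sum of the complexities of the two knots, but this depends on how complexity is measured. The genus is additive, the unknotting number is not \cite{BH25}, and for the crossing number the question is a classical open problem. The difficulty is that the most economical picture of a composite knot need not display its summands separately.

In this article a \emph{knot} is an oriented, closed, embedded curve $\gamma\subset\R^3$ of class $C^2$, and a \emph{knot class} is an ambient isotopy class of knots. By Schubert's theorem \cite{Sch49}, every non-trivial class is a connected sum of prime classes, which are unique up to order.

Knot energies measure complexity geometrically. The best studied one is due to O'Hara \cite{OH91} and is given by
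\begin{align*}
\E(\gamma):=\iint_{\gamma\times\gamma}\left(\frac1{|x-y|^2}-\frac1{\D(x,y)^2}\right)\dd x\dd y .
\end{align*}
Here we integrate with respect to arc-length, and $\D(x,y)$ is the length of the shorter arc of $\gamma$ between $x$ and $y$. Freedman, He and Wang \cite{FHW94} discovered that $\E$ is invariant under M\"obius transformations and that its least value is $4$, attained by round circles. We call
\begin{align*}
\e(K):=\inf\{\E(\gamma)\ |\ \gamma\in K\}-4
\end{align*}
the \emph{minimal energy} of the class $K$. For prime classes, the existence theorem of Freedman, He and Wang and the regularity theory of He, of Blatt, Reiter and Schikorra, and of Blatt and Vorderobermeier give the following.

\begin{thm}[\cite{FHW94,H00,BRS16,BV19}]
Every prime knot class contains a minimizer of $\E$, and every minimizer parametrized by arc-length is analytic.
\end{thm}

Composite classes behave differently. By pulling one summand tight one sees that $\e(K\#K')\le\e(K)+\e(K')$. On the basis of numerical experiments, Kusner and Sullivan \cite{KS97,KS98} conjectured that nothing better is possible: composite classes should contain no minimizers, and
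\begin{align}\label{eq:KS}
\e(K\#K')=\e(K)+\e(K').
\end{align}
What is missing is a lower bound. A priori, a knot might become cheaper by an arbitrarily large factor when a second knot is tied into it. Our main result excludes this and determines the minimal energy of every connected sum up to a universal factor.

\begin{thm}\label{main}
There is a universal constant $c>0$ such that for all $n\in\mathbb N$ and all knot classes $K_1,\dots,K_n$
\begin{align*}
c\,\big(\e(K_1)+\dots+\e(K_n)\big)\le\e(K_1\#\cdots\#K_n)\le\e(K_1)+\dots+\e(K_n).
\end{align*}
\end{thm}

The proof rests on an answer to a more basic question: what does the minimal energy measure? Assemble a diagram of $K$ by repeatedly joining two tangles, starting from cups, caps and crossings that are made of arbitrarily many parallel strands. Charge each tangle that occurs with the square of its number of endpoints, and let $\q(K)$ be the least possible total charge (Definition \ref{def:cost}).

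\begin{thm}\label{thm:formula}
There are universal constants $0<c<C<\infty$ such that for every knot class $K$
\begin{align*}
c\,\q(K)\le\e(K)+4\le C\,\q(K).
\end{align*}
\end{thm}

A counting argument based on these theorems shows that the constant $1$ in \eqref{eq:KS} is asymptotically correct for most pairs. Recall that only finitely many classes lie below any energy level.

\begin{cor}\label{maincor}
There is a set $\Lambda\subset[1,\infty)$ of logarithmic density one with the following property. For every $\varepsilon>0$, the proportion of pairs of knot classes with $\e(K),\e(K')\le t$ that satisfy
\begin{align*}
\e(K\#K')\ge(1-\varepsilon)\big(\e(K)+\e(K')\big)
\end{align*}
tends to one as $t\to\infty$ in $\Lambda$.
\end{cor}

These results fall short of the full conjecture. We prove neither \eqref{eq:KS} nor the non-existence of minimizers, and we make no attempt to compute the constants.

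The closest earlier result is Lackenby's theorem \cite{L09} that the crossing number $\mathrm{cr}$ is additive up to the factor $152$. The minimal energy is at least $2\pi\,\mathrm{cr}$ by \cite{FHW94}. It is at most a constant times the $\frac43$-th power of the ropelength by Rawdon and Simon \cite{RS02}, and the ropelength is $O(\mathrm{cr}\log^5\mathrm{cr})$ by Diao, Ernst, Por and Ziegler \cite{DEPZ19}. Together these results bound $\e(K\#K')$ from below by $(\e(K)+\e(K'))^{3/4}$, up to logarithms. We are not aware of an earlier linear bound, even for two summands, or of an earlier two-sided combinatorial description of $\e$.

Several ideas are borrowed. From \cite{L09} we take the strategy of closing up each summand along a normal surface while avoiding its parallelity bundle. We apply it to a cabled version of Menasco's bubbles \cite{M84}, so that the new curves cannot turn at the individual crossings of two cables. Our count of coplanar pairs of points goes back to Pohl \cite{P68}. Tree-like decompositions of knots appear in \cite{dMPSS19,LdM23}, where the largest number of endpoints matters rather than the sum of the squares. Connections between additivity and the growth of the number of knots were explored by Malyutin \cite{M20}.

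\subsubsection*{\textbf{Plan of the present work.}}
Section \ref{sec:prelim} collects facts about the energy, introduces the cost $\q$, and recalls normal surfaces. In Section \ref{sec:lower} we cut a knot along a random dyadic grid and estimate the cost by the energy. In Section \ref{sec:upper} we prove the converse estimate by spreading the strands of each cable in space. Section \ref{sec:summands} shows that the cost of a knot controls the total cost of its prime summands. In Section \ref{sec:proof} we put these estimates together. Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the M\"obius energy}

The integrand of $\E$ is non-negative, and $\E$ is continuous under $C^2$-convergence of knots. For an open curve we define $\E$ by the same integral. We use the following results.

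\begin{thm}[\cite{FHW94}]\label{thm:FHW}
Let $\gamma$ be a knot of class $K$.
\begin{enumerate}
\item $\E(\gamma)\ge4+2\pi\,\mathrm{cr}(K)$. In particular $\e(K)\ge6\pi$ if $K$ is non-trivial.
\item The image of $\gamma$ under a M\"obius transformation has energy $\E(\gamma)$ if it is closed, and $\E(\gamma)-4$ if it passes through $\infty$.
\item For $t\ge1$ there are at most $\exp(Ct)$ knot classes with $\e\le t$.
\end{enumerate}
\end{thm}

The easy half of Theorem \ref{main} is well known. We include the argument.

\begin{lem}\label{lem:subadd}
$\e(K\#K')\le\e(K)+\e(K')$.
\end{lem}

\begin{proof}
Let $\gamma\in K$ and $\gamma'\in K'$. Interpolating with an osculating circle near one point, which is a $C^2$-small change, we may assume that each knot contains an arc of a circle or line. Send an interior point of this arc to $\infty$ by an orientation preserving M\"obius transformation. We obtain two open curves which agree with the oriented $x_1$-axis outside a ball. Translate the second one by $R$ along the axis and join the two curves at $x_1=R/2$.

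Pairs of points on the same side of the plane $x_1=R/2$ contribute at most $\E(\gamma)+\E(\gamma')-8$ to the energy. Since $\D(x,y)-|x-y|$ is bounded independently of $R$, the integrand is $O(|x-y|^{-3})$. It vanishes if both points lie on the straight piece between the two balls. Hence the remaining pairs contribute $O(1/R)$. We close the curve up by another M\"obius transformation and let $R\to\infty$.
\end{proof}

Let $\theta(x,y)$ be the angle between the tangent of $\gamma$ at $x$ and the chord $x-y$.

\begin{lem}\label{lem:angle}
Every knot satisfies
\begin{align*}
\iint_{\gamma\times\gamma}\frac{\sin^2\theta(x,y)}{|x-y|^2}\dd x\dd y\le18\,\E(\gamma).
\end{align*}
\end{lem}

\begin{proof}
Scale $\gamma$ to have diameter one and let $L$ be its length. Fix $y$ and put $r=|x-y|$. The derivative of $1/r$ along $\gamma$ has modulus $|\cos\theta|/r^2$. For small $\delta$, the function $1/r$ is at least $1/\delta$ at both ends of the arc $\{x\ |\ \D(x,y)\ge\delta\}$, and it is at most $2$ somewhere in between. Therefore
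\begin{align*}
\int_{\D\ge\delta}\frac{|\cos\theta|}{r^2}\dd x\ge\frac2\delta-4\ge\int_{\D\ge\delta}\frac{\dd x}{\D^2}-4 .
\end{align*}
Letting $\delta\downarrow0$ and integrating in $y$ gives
\begin{align*}
\iint\frac{1-|\cos\theta|}{r^2}\dd x\dd y\le\E(\gamma)+4L .
\end{align*}
If $L\ge8$, the pairs with $\D\ge L/4$ show that $\E(\gamma)\ge\frac38L^2\ge3L$. Otherwise $L\le2\E(\gamma)$, because $\E(\gamma)\ge4$. In both cases $4L\le8\E(\gamma)$. Finally, $\sin^2\theta\le2(1-|\cos\theta|)$.
\end{proof}

\subsection{Tangles and formulas}

An \emph{$(m,n)$-tangle} is an isotopy class of unoriented tangles in a box with $m$ endpoints on a line at the bottom and $n$ endpoints on a line at the top. We draw it as a diagram in a rectangle. Knots and links are $(0,0)$-tangles. We write $T\circ T'$ for $T$ stacked on top of $T'$, and $T\otimes T'$ for the two tangles side by side.

For integers $a,b\ge0$, the following tangles are called \emph{blocks}: $a$ nested cups, $a$ nested caps, and the \emph{cabled crossings} $X^\pm_{a,b}$, in which $a$ parallel strands pass all over or all under $b$ parallel strands. In particular, $I_a:=X^+_{a,0}$ consists of $a$ vertical strands.

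\begin{defn}\label{def:cost}
A \emph{formula} is a finite rooted binary tree whose leaves are labelled by blocks and whose inner vertices are labelled by $\circ$ or $\otimes$, such that all compositions are defined. Each vertex $v$ then represents a tangle. Let $k_v$ be its total number of endpoints. The \emph{cost} of the formula is $\sum_vk_v^2$, the sum being taken over all vertices. For a tangle or knot class $T$ we let $\q(T)$ be the least cost of a formula whose root represents $T$.
\end{defn}

Every tangle has a formula, as one sees by slicing a diagram horizontally.

\begin{lem}\label{lem:cost}
\begin{enumerate}
\item If every strand of a formula is replaced by at most $\kappa$ parallel strands, possibly none, we obtain a formula whose cost is at most $\kappa^2$ times the old one.
\item If a link $L$ has components of classes $K_1,\dots,K_n$, then $\sum_i\q(K_i)\le\q(L)$.
\item A half twist $\Delta_a$ of $a$ strands, of either sign, satisfies $\q(\Delta_a)\le Ca^2$.
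\item If a $(0,2)$-tangle $T$ is a single arc, then $\q(T)$ depends only on the unoriented knot class of this arc. There is a constant $C_0$ such that the connected sum of two such arcs satisfies $\q(T\#T')\le\q(T)+\q(T')+C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Blocks remain blocks when strands are multiplied or deleted, which gives (1). Deleting all components but the $i$-th replaces $k_v$ by a number $k_v^i$ with $\sum_ik_v^i=k_v$, so $\sum_i(k_v^i)^2\le k_v^2$. This gives (2).

For (3) we use $\Delta_a=X^\pm_{a_1,a_2}\circ(\Delta_{a_1}\otimes\Delta_{a_2})$ with $a_1=\lfloor a/2\rfloor$ and $a_2=a-a_1$. It yields $\q(\Delta_a)\le\q(\Delta_{a_1})+\q(\Delta_{a_2})+12a^2$. Since $a_1^2+a_2^2\le\frac59a^2$ for $a\ge2$, the claim follows by induction.

A single arc is determined by its oriented knot class. The rotation by $\pi$ about the vertical axis exchanges its ends and maps formulas to formulas of the same cost. The connected sum is $(I_1\otimes\mathrm{cap}\otimes I_1)\circ(T\otimes T')$. This proves (4).
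\end{proof}

\subsection{Normal surfaces}\label{sec:normal}

We recall some standard notions from \cite[Chapter 3]{M07} and \cite{L09}. A cell decomposition of $S^3$ thickens to a handle decomposition, with one $j$-handle for each $j$-cell. The boundary of a $0$-handle meets the $1$-handles in discs, called \emph{islands}, and the $2$-handles in rectangles, called \emph{bridges}.

A closed surface $S$ is \emph{normal} if it misses the $3$-handles, meets each $2$-handle in discs parallel to the core, meets each $1$-handle $D^2\times[0,1]$ in strips $(\text{arc})\times[0,1]$, and meets each $0$-handle in discs whose boundaries cross every bridge at most once. These discs and strips are the \emph{cells} of $S$, and three of them meet at each vertex. The number of types of discs in a $0$-handle is bounded in terms of the number of bridges, and disjoint discs of the same type are parallel.

Suppose that $S$ bounds a submanifold $B$. A \emph{piece} is a component of the intersection of $B$ with a handle. It is \emph{thin} if it is the product region between two parallel cells of $S$, and \emph{thick} otherwise. A cell of $S$ is called thin or thick according to the piece that it borders. Every piece that meets a thin piece in a handle of lower index is itself thin. The union of the thin pieces is an interval bundle over a compact surface, the \emph{parallelity bundle} of $B$. Its \emph{horizontal boundary} is the union of the thin cells. The rest of its boundary is a union of fibres and is called \emph{vertical}.

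\section{Estimate of the cost by the energy}\label{sec:lower}

In this section we prove the first inequality of Theorem \ref{thm:formula}.

\begin{prop}\label{prop:lower}
If $\gamma$ is a knot of class $K$, then $\q(K)\le C\E(\gamma)$.
\end{prop}

We may assume that $\gamma$ has diameter one.

\subsection{Choice of a grid}

A \emph{grid} is a rotated and translated copy of the system of closed dyadic cubes with side lengths $\ell=8,4,2,1,\frac12,\dots$ Each cube $Q$ has eight children, whose faces lie in nine planes. Let $B_Q$ be the closed ball of radius $10\ell$ about the centre of $Q$. We put
\begin{align*}
p_Q:=\sum_\Pi n_\Pi(n_\Pi-1),\qquad n_\Pi:=\#(\gamma\cap B_Q\cap\Pi),
\end{align*}
where $\Pi$ runs through the nine planes. A cube $Q$ that meets $\gamma$ is \emph{busy} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\ell\ge\frac1{20}$;
\item[(b)] $Q$ meets two different components of $\gamma\cap B_Q$;
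\item[(c)] $p_Q>0$.
\end{enumerate}

\begin{lem}\label{lem:grid}
There is a grid such that $\gamma$ is transverse to all its planes, misses all its lines, lies in the interior of a cube $Q_0$ of side length $8$, and satisfies
\begin{align*}
\sum_{Q\text{ busy}}(1+p_Q)\le C\E(\gamma).
\end{align*}
\end{lem}

\begin{proof}
In every grid the number of cubes of type (a) is bounded. Let $Q$ be of type (b) but not of type (a), and let $z$ be its centre. The two components both reach $\partial B_Q$. So the first contains a set of length at least $\ell$ on which $3\ell\le|x-z|\le4\ell$, and the second contains a set of length at least $\ell$ on which $|y-z|\le2\ell$. For such points
\begin{align*}
\ell\le|x-y|\le6\ell\qquad\text{and}\qquad\D(x,y)\ge14\ell .
\end{align*}
These pairs contribute at least $\frac1{36}-\frac1{196}$ to the energy, and each pair $(x,y)$ is used by a bounded number of cubes. Hence there are at most $C\E(\gamma)$ cubes of types (a) and (b).

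It remains to bound $\sum_Qp_Q$. For $u\in S^2$ and $\tau\in\R$, let $n_\delta(u,\tau)$ be the number of ordered pairs $x\ne y$ on $\gamma$ with $x\cdot u=y\cdot u=\tau$ and $|x-y|\le\delta$. Consider the map $(x,y,u)\mapsto(u,x\cdot u)$, defined for $x\neq y$ on $\gamma$ and for $u$ on the great circle perpendicular to $x-y$. Let $T$ be the unit tangent of $\gamma$. With respect to arc-length in $x$, $y$ and $u$, this map has the Jacobian
\begin{align*}
\frac{|T(x)\cdot u|\,|T(y)\cdot u|}{|x-y|}\le\frac{\sin\theta(x,y)\sin\theta(y,x)}{|x-y|}.
\end{align*}
The area formula therefore gives
\begin{align}\label{eq:Pohl}
\int_{S^2}\int_\R n_\delta(u,\tau)\dd\tau\dd u\le2\pi\iint_{|x-y|\le\delta}\frac{\sin\theta(x,y)\sin\theta(y,x)}{|x-y|}\dd x\dd y .
\end{align}

Now choose the rotation uniformly at random, and the translation uniformly in $[0,8)^3$ with respect to the rotated axes. A pair counted by $p_Q$ lies on a plane of the grid of mesh $\ell/2$ and has distance at most $20\ell$. It is counted by a bounded number of cubes of side length $\ell$. By \eqref{eq:Pohl}, the expectation of $\sum_Qp_Q$ is thus at most
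\begin{align*}
\sum_\ell\frac C\ell\iint_{|x-y|\le20\ell}\frac{\sin\theta(x,y)\sin\theta(y,x)}{|x-y|}\dd x\dd y\le C\iint\frac{\sin^2\theta(x,y)}{|x-y|^2}\dd x\dd y .
\end{align*}
This is at most $C\E(\gamma)$ by Lemma \ref{lem:angle}. With probability at least $\frac12$, the sum $\sum_Qp_Q$ is at most twice its expectation. With probability at least $(\frac78)^3>\frac12$, the knot lies inside one cube of side length $8$. The general position conditions hold almost surely.
\end{proof}

\subsection{The tangle in a cube}

Fix such a grid. To regard $\gamma\cap Q$ as a tangle we have to line up its endpoints, in a way that is compatible with subdivision.

Identify each face $F$ of a cube with $[0,1]^2$ by means of its two coordinates, and let $J_F\subset F$ be the segment corresponding to $[\frac13,\frac23]\times\{\frac12\}$. Fix a diffeomorphism $\psi$ of the unit square which is the identity near the boundary and maps the segments of the four quarters onto disjoint subsegments of the segment of the whole square. Let $\psi_F$ be its copy on $F$.

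We define diffeomorphisms $\varphi_F$ of $F$, equal to the identity near $\partial F$, such that $\varphi_F(\gamma\cap F)\subset J_F$. If $F$ contains at most one point of $\gamma$, we take any such map. Otherwise we put
\begin{align}\label{eq:marking}
\varphi_F:=\psi_F\circ(\varphi_{F_1}\cup\dots\cup\varphi_{F_4}),
\end{align}
where $F_1,\dots,F_4$ are the quarters of $F$. The recursion stops because $\gamma\cap F$ is finite. The mapping class group of a disc with at most one marked point is trivial. Hence \eqref{eq:marking} holds for every $F$, up to an isotopy that keeps the points on $J_F$.

For a cube $Q$, extend the six maps $\varphi_F$ to a homeomorphism of $Q$. The extension is unique up to isotopy relative to the boundary. Then rescale $Q$ to the unit cube and apply a fixed orientation preserving homeomorphism onto a box, which takes the six segments to disjoint parts of the line at the top. The image of $\gamma\cap Q$ is a $(0,k)$-tangle, which we call $T_Q$. Note that $T_{Q_0}=K$.

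\begin{lem}\label{lem:glue}
Every cube $Q$ with children $Q_1,\dots,Q_8$ satisfies
\begin{align*}
\q(T_Q)\le\sum_{j=1}^8\q(T_{Q_j})+C(1+p_Q).
\end{align*}
\end{lem}

\begin{proof}
Let $\kappa$ be the total number of endpoints of $T_{Q_1},\dots,T_{Q_8}$. Then $\kappa\le2\sum_\Pi n_\Pi$, and so $\kappa^2\le C(1+p_Q)$.

Shrink the eight children slightly. Join their segments by twelve bands across the interior faces and by twenty-four bands to the boundary of $Q$, and apply a fixed extension of the six maps $\psi_F$. By \eqref{eq:marking}, the tangle $T_Q$ is obtained by inserting the $T_{Q_j}$ into the eight small cubes and connecting their endpoints by parallel strands along the bands. This system of cubes and bands does not depend on $Q$ or $\gamma$.

By one fixed isotopy we move the small cubes into a row at the bottom of the box. We then flatten the bands into the plane of the diagram, except for finitely many half twists. Thus
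\begin{align*}
T_Q=R\circ(T_{Q_1}\otimes\dots\otimes T_{Q_8}),
\end{align*}
where $R$ arises from a fixed tangle by replacing each strand by at most $\kappa$ parallel strands and inserting a fixed number of half twists. By Lemma \ref{lem:cost} (1) and (3), the additional cost is at most $C\kappa^2$.
\end{proof}

There may be far more than $\E(\gamma)$ relevant cubes, since a small knot can be separated from the rest by many scales. We therefore need to pass through the cubes that are not busy free of charge.

\begin{lem}\label{lem:quiet}
Suppose that $Q$ meets $\gamma$ and is not busy. Then $T_Q$ is a single arc, each $T_{Q_j}$ is empty or a single arc, and $T_Q$ is the connected sum of the non-empty $T_{Q_j}$.
\end{lem}

\begin{proof}
The set $\gamma\cap Q$ lies on one subarc $\alpha\subset B_Q$, which crosses each of the nine planes at most once. Hence $\alpha$ meets each slab between two of these planes in a connected set. The same is then true for $Q$ and its children, which are intersections of such slabs.

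Moreover, $\alpha$ crosses parallel planes in the same direction. If we untie the arc inside each child, we therefore obtain, up to isotopy, a polygon through the centres of the children which is monotone in each coordinate. Such a polygon is unknotted in $Q$. Tying the local knots in again gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\mathcal T$ be the finite tree of all cubes in $Q_0$ that contain a busy cube. If $Q\notin\mathcal T$, then $T_Q$ is empty or an unknotted arc, so that $\q(T_Q)\le4$. This is clear for very small cubes, in which $\gamma$ is almost straight, and it follows for the others from Lemma \ref{lem:quiet}.

Let $\Sigma(Q)$ be the sum of $1+p_R$ over all busy cubes $R\subset Q$. We claim that for a sufficiently large universal constant $C_1$
\begin{align}\label{eq:induction}
\q(T_Q)\le C_1\Sigma(Q)-C_0\qquad\text{for all }Q\in\mathcal T .
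\end{align}
We argue by induction from the leaves of $\mathcal T$. If $Q$ is busy, \eqref{eq:induction} follows from Lemma \ref{lem:glue}. If $Q$ is not busy, it has $j\ge1$ children in $\mathcal T$, and Lemma \ref{lem:quiet} together with Lemma \ref{lem:cost} (4) gives
\begin{align*}
\q(T_Q)\le C_1\Sigma(Q)-jC_0+(j-1)C_0 .
\end{align*}
This proves \eqref{eq:induction}. We apply it to $Q_0$ and use Lemma \ref{lem:grid}.
\end{proof}

\section{Estimate of the energy by the cost}\label{sec:upper}

\begin{prop}\label{prop:upper}
Every knot class $K$ contains a knot $\gamma$ with $\E(\gamma)\le C\q(K)$.
\end{prop}

A flat cable of $n$ strands, about as long as it is wide, has energy of order $n^2\log n$. We remove the logarithm by lifting the strands to different heights above the plane of the diagram.

\subsection{Construction of the knot}

We draw diagrams in the $x_1x_2$-plane. The \emph{ports} of the unit cube are the two segments $[\frac13,\frac23]\times\{0,1\}\times\{\frac12\}$, and scaled translates of the cube have corresponding ports. A \emph{band} is a smooth embedding $\beta=\beta(t,u,h)$ of $[0,1]^3$ with three properties: its part $\{h=0\}$ projects to the plane of the diagram as an embedding, the two end segments $\{t=0,h=0\}$ and $\{t=1,h=0\}$ lie on ports, and near $t=0,1$ it is affine with $\partial_t\beta$ parallel to the $x_2$-axis.

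For each kind of vertex we fix, once and for all, the obvious model in the unit cube.
\begin{itemize}
\item For cups or caps, it consists of one band with both ends on the same port.
\item For $X^\pm$, it consists of two bands from one port to the other, one passing over the other.
\item For $\circ$ and $\otimes$, it consists of two disjoint subcubes of side length $\frac14$ in the interior, together with three or four bands that join the ports as the operation prescribes. Each port of a subcube is an entire end segment of one band.
\end{itemize}
In each model the bands are pairwise disjoint, and they meet the subcubes and the boundary of the cube only in their end faces.

Take a formula for $K$ of cost $\q(K)$. We put the model of the root into the unit cube, the models of its children into the two subcubes, and so on. In this way each vertex $v$ receives a cube $Q_v$ of side length $\ell_v$, and the formula prescribes a number of strands for each band. Let $m_v$ be the total number of strands in the bands of $v$. Then $m_v\le k_v$ for a leaf, and $m_v\le k_{v_1}+k_{v_2}$ for a vertex with children $v_1,v_2$. Hence
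\begin{align}\label{eq:mv}
\sum_vm_v^2\le3\q(K).
\end{align}

In a band $\beta$ with $n$ strands we use the curves
\begin{align*}
t\mapsto\beta\big(t,u_i(t),\xi_i\rho(t)\big),\qquad\rho(t):=t^3(1-t)^3,\qquad i=1,\dots,n,
\end{align*}
with numbers $\xi_i\in[0,1]$ to be chosen below. At an end that lies on a port of $Q_v$ itself we let $u_i=i/(n+1)$. At an end that lies on a port of a child, the $u_i$ are the positions at which the strands of the child arrive. In between we interpolate with a fixed smooth cutoff function that is constant near the ends.

The points on any port form at most two equally spaced families on fixed disjoint subsegments. Therefore
\begin{align}\label{eq:gaps}
|u_i(t)-u_j(t)|\ge c\,\frac{|i-j|}n\qquad\text{for all }t .
\end{align}
The strands fit together to a $C^2$-curve $\gamma$. Decreasing all $\xi_i$ to zero is an isotopy, so $\gamma$ has class $K$ when suitably oriented. In the bands of $v$, the strands have speed comparable to $\ell_v$ and curvature at most $C/\ell_v$.

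\subsection{Estimate of the energy}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We assign a pair of points $x,y\in\gamma$ to the vertex $v$ with the smallest cube that contains both, and write $\ell=\ell_v$. We cut each strand at $t=\frac12$ into two halves and distinguish three cases.

We use the following remark twice. If an arc has curvature at most $C/\ell$ and its chords are comparable to the corresponding arc-lengths, then the integrand of $\E$ is at most $C/\ell^2$ on it. So such an arc of length at most $C\ell$ contributes at most $C$.

\emph{Case 1: both points lie in the same band of $v$.} By the remark, each single strand contributes at most $C$. For points with parameters $t,t'$ on strands $i\ne j$ we have
\begin{align*}
|x-y|\ge c\ell\Big(|t-t'|+\frac{|i-j|}n+\rho(t)|\xi_i-\xi_j|\Big),
\end{align*}
by \eqref{eq:gaps} and because the functions $u_j$ and $\rho$ are uniformly Lipschitz. We integrate $|x-y|^{-2}$ in $t'$ and use $a+b\ge a^{5/6}b^{1/6}$. The contribution of the two strands is then at most
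\begin{align*}
C\Big(\frac n{|i-j|}\Big)^{5/6}|\xi_i-\xi_j|^{-1/6}\int_0^1\rho(t)^{-1/6}\dd t .
\end{align*}
The integral is finite. The sum of these expressions over $i\ne j$ has mean value at most $Cn^2$ for $\xi\in[0,1]^n$. We choose $\xi$ so that it is at most $Cn^2$.

\emph{Case 2: the points lie on half strands that end on the same port of a child of $v$, from opposite sides.} Let there be $n\le m_v$ points on this port, and let the half strands end at the $i$-th and the $j$-th of them. If $i=j$, the remark applies. Otherwise let $t,t'$ be the parameters measured from the port. The two bands leave the port in opposite directions, so $|x-y|\ge c\ell(t+t')$. We also have $|x-y|\ge c\ell|i-j|/n-C\ell(t+t')$. Combining the two bounds gives
\begin{align*}
|x-y|\ge c\ell\Big(t+t'+\frac{|i-j|}n\Big).
\end{align*}
The two half strands thus contribute at most $C\log(2n/|i-j|)$. The sum over $i\neq j$ is at most $Cn^2$.

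\emph{Case 3: all other pairs.} Here $|x-y|\ge c\ell$, because the points lie in disjoint compact parts of one of finitely many configurations of models. The contribution is therefore at most $C(L_v/\ell_v)^2$, where $L_v$ is the length of $\gamma\cap Q_v$. Let $w$ run through $v$ and its descendants, and let $d(v,w)$ be the number of generations between $v$ and $w$. There are at most $2^d$ descendants in generation $d$, so the Cauchy--Schwarz inequality gives
\begin{align*}
\Big(\frac{L_v}{\ell_v}\Big)^2\le C\Big(\sum_w4^{-d(v,w)}m_w\Big)^2\le C\sum_w4^{-d(v,w)}m_w^2 .
\end{align*}
Each $w$ has at most one ancestor in each generation. So the sum of the right-hand side over $v$ is at most $C\sum_wm_w^2$.

Altogether $\E(\gamma)\le C\sum_vm_v^2$, and \eqref{eq:mv} finishes the proof.
\end{proof}

\section{The cost of the summands}\label{sec:summands}

\begin{prop}\label{prop:summands}
If $K=K_1\#\cdots\#K_n$ with prime classes $K_i$, then
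\begin{align*}
\q(K_1)+\dots+\q(K_n)\le C\q(K).
\end{align*}
\end{prop}

Fix a formula for $K$ of cost $\q(K)$. We will find a link with components $K_1,\dots,K_n$ that follows each strand of this formula only a bounded number of times.

\subsection{A graph containing the knot}

Draw the diagram of the formula on a sphere $S^2\subset S^3$. Each leaf $X^\pm_{a,b}$ with $a,b\ge1$ is contained in a disc whose boundary circle meets the diagram in $2(a+b)$ points. Replace this disc by a \emph{bubble}, that is, by the boundary of a small ball whose equator is the circle. Let the upper cable run over the upper hemisphere and the lower cable over the lower hemisphere. We obtain a $2$-complex $P\subset S^3$ containing a curve of class $K$, which we also denote by $K$.

Let $G$ be the union of $K$ and all equators. It is a graph whose vertices are the points where $K$ meets an equator. Its part outside the open discs is a connected graph in $S^2$, so all components of $P\setminus G$ are discs. The components of $S^3\setminus P$ are balls. Thus $G$ is the $1$-skeleton of a cell decomposition of $S^3$.

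Let $W$ be a regular neighbourhood of $G$, made of a ball about each vertex and a tube about each edge. In the balls, $P$ is given by finitely many local models. In the tubes it is a product, which does not twist relative to the plane of the diagram.

We say that a link in $W$ is \emph{carried by $G$} if it satisfies two conditions. In each tube it consists of at most $C$ strands that run side by side in the diagram, parallel to the edge. In each ball it is a tangle from a universal finite list. The constant and the list will be those produced in Section \ref{sec:closing}.

\begin{lem}\label{lem:carried}
A link $L$ carried by $G$ satisfies $\q(L)\le C\q(K)$.
\end{lem}

\begin{proof}
Away from the bubbles, the diagram of $L$ is a cabling of the given one, as in Lemma \ref{lem:cost} (1). Each leaf $X^\pm_{a,b}$ with $a,b\geq1$ is replaced by a tangle of the form
\begin{align*}
R'\circ(I\otimes X\otimes I)\circ R .
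\end{align*}
Here $X$ is a cabled crossing with at most $C(a+b)$ strands, and the factors $I$ are the cables along the two sides of the equator. The tangles $R$ and $R'$ are rows of $a+b$ tangles from the finite list, with neighbours joined by cables of at most $C$ strands. It suffices to show that such a row has cost at most $C(a+b)^2$.

Consider $R$. For any $m$ consecutive members of the row, bend the two outermost horizontal cables upwards. This gives a tangle with at most $Cm$ endpoints. For $m=1$ it has bounded cost. For $m\ge2$ it equals $(I\otimes\mathrm{caps}\otimes I)\circ(R_1\otimes R_2)$, where $R_1$ and $R_2$ are the corresponding tangles for the first $\lfloor m/2\rfloor$ members and for the remaining ones. As in the proof of Lemma \ref{lem:cost} (3), its cost is at most $Cm^2$. The row $R'$ is treated in the same way, upside down.
\end{proof}

\subsection{Normal spheres}

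We modify the cell decomposition so that $K$ avoids its $1$-skeleton. Let $N\subset W$ be a much thinner neighbourhood of $K$, again made of balls and tubes. Replace $P\cap N$ by $\partial N$ together with the meridian discs in which the balls of $N$ meet its tubes. This gives a new cell decomposition of $S^3$, which we thicken to a handle decomposition. It has the following properties.
\begin{itemize}
\item The $0$- and $1$-handles lie in $W$. Over the balls of $W$ they are given by finitely many models, and over the tubes they are untwisted products. In particular, every $0$-handle has a bounded number of islands and bridges.
\item The knot $K$ misses the $0$- and $1$-handles. It meets the $2$-handles in co-cores and the $3$-handles in unknotted arcs.
\end{itemize}
Fix one of these co-cores and call it $\kappa\subset K$.

\begin{lem}\label{lem:normal}
There are disjoint balls $B_1,\dots,B_n\subset S^3$ with normal boundaries such that $K\cap B_i$ is a subarc of $\kappa$ that is knotted in $B_i$ with class $K_i$.
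\end{lem}

\begin{proof}
There are disjoint balls that meet $K$ in arcs of classes $K_1,\dots,K_n$. Sliding along $K$, we move these arcs into the interior of $\kappa$. Let $S$ be the union of the boundary spheres. By general position, and keeping $K$ invariant, we can arrange that $S$ misses the $3$-handles, meets the $2$-handles in parallel copies of their cores, and meets the $1$-handles in products.

We now apply Haken's normalization procedure \cite[Chapter 3]{M07}. It uses two kinds of moves, and we check that both can be realized by isotopies fixing $K$.

The first move is a compression along a disc $D$ in a $0$- or $1$-handle with $D\cap S=\partial D$. Since $D$ misses $K$, the curve $\partial D$ has linking number zero with $K$. So it bounds a disc $D'\subset S$ that misses $K$. The sphere $D\cup D'$ bounds a ball that misses $K$. The interior of this ball also misses $S$, since every component of $S\setminus D'$ meets $K$. Hence replacing $D'$ by $D$ is an isotopy that fixes $K$.

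The second move applies when a disc in a $0$-handle crosses a bridge twice. It removes two adjacent discs from the corresponding $2$-handle, by pushing an arc in $S$ across a segment of the co-core. If this co-core were part of $K$, the segment would be one of the arcs $K\cap B_i$, and it would be parallel in $B_i$ to an arc in $\partial B_i$. This is impossible because $K_i$ is non-trivial. So this move also takes place away from $K$.
\end{proof}

\subsection{Closing up the summands}\label{sec:closing}

We use the terminology of Section \ref{sec:normal} for $B=\bigcup_iB_i$ and $S=\partial B$.

\begin{lem}\label{lem:closing}
Each $B_i$ contains a simple closed curve $\sigma_i$ of class $K_i$, up to orientation, which consists of edges of thick cells of $S$ and of fibres in the vertical boundary of the parallelity bundle that join vertices of $S$.
\end{lem}

\begin{proof}
The arc $K\cap B_i$ is a fibre in a thin piece. Remove a small fibred open neighbourhood of it from $B_i$ and from the bundle. What remains of $B_i$ is the exterior $X$ of a knot of class $K_i$. Its boundary consists of an annulus $A\subset\partial B_i$ and an annulus $V_0$, which is now part of the vertical boundary of the bundle. The essential simple closed curves in $A$ are meridians.

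Every component of the bundle in $X$ is a product $F\times[0,1]$. Otherwise it would contain a M\"obius band properly embedded in $B_i$, and capping this off would embed a projective plane in $S^3$. So the vertical boundary consists of annuli. The two boundary curves of such an annulus have the same linking number with $K$ up to sign. Hence they are both essential or both inessential in $A$, and we call the annulus \emph{essential} or \emph{inessential} accordingly.

Cut $X$ along all essential vertical annuli other than $V_0$. Together with meridian discs of the solid torus $S^3\setminus\operatorname{int}X$, these annuli form disjoint spheres that meet its core in two points each. The resulting parts of $X$ are therefore exteriors of knots whose connected sum is $K_i$, and the cores of the annuli are meridians of these knots. Since $K_i$ is prime, one part $Y$ is the exterior of a knot of class $K_i$.

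We claim that along every essential vertical annulus in $\partial Y$ the bundle lies outside $Y$. Suppose not. Then $Y$ contains a component $F\times[0,1]$ such that the disjoint surfaces $F_0=F\times\{0\}$ and $F_1=F\times\{1\}$ both contain essential curves of $A$. Each $F_j$ is thus an essential subannulus $\widehat F_j$ of $A$ with some discs removed. Since neither $F_j$ lies in a disc, $\widehat F_0$ and $\widehat F_1$ are disjoint.

Every inessential vertical annulus of this component forms a sphere together with one removed disc in $\widehat F_0$ and one in $\widehat F_1$. This sphere bounds a ball in $B_i$ on the side away from $F\times[0,1]$. The ball misses $K\cap B_i$, whose endpoints lie outside the two discs. Adding these balls to $F\times[0,1]$ gives a solid torus $\widehat F_0\times[0,1]$. It is bounded by $\widehat F_0$, $\widehat F_1$ and two essential vertical annuli, and it contains no further essential vertical annulus. So it equals $Y$. This contradicts the non-triviality of $K_i$ and proves the claim.

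In particular $V_0\not\subset\partial Y$. Hence the torus $\partial Y$ is a cyclic union of annuli, which are alternately essential vertical annuli and subannuli $A'$ of $A$. In the interior of such an $A'$, all boundary curves of the horizontal boundary are inessential. Remove from $A'$ the interiors of the maximal discs bounded by these curves. What remains is connected and contains $\partial A'$, and by the claim it is a union of thick cells. Any two vertices on $\partial A'$ are therefore joined by an embedded path in $A'$ along edges of thick cells.

Choose in each vertical annulus of $\partial Y$ a fibre that joins two vertices, and connect consecutive fibres by such paths. The result is a simple closed curve $\sigma_i\subset\partial Y$ that crosses a meridian exactly once. It is isotopic to the core of the solid torus $S^3\setminus\operatorname{int}Y$, which has class $K_i$.
\end{proof}

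\begin{proof}[Proof of Proposition \ref{prop:summands}]
The curves $\sigma_i$ lie in disjoint balls and so form a link $L$. We show that $L$ is isotopic to a link carried by $G$.

Among the discs of one type in a $0$-handle, only the two outermost ones can be thick. So each $0$-handle contains at most $C$ thick discs. This bound refers to all of $S$ and is independent of $n$. A thick strip ends on thick discs, so each $1$-handle contains at most $C$ thick strips.

All cells next to a thick cell in a $2$-handle are thick. Hence every edge of a thick cell either lies on the boundary of a thick disc in a $0$-handle or is a side $\{p\}\times[0,1]$ of a thick strip. The fibres used in Lemma \ref{lem:closing} run along the boundaries of islands, between thick discs.

Consequently $L$ consists of at most $C$ segments $\{p\}\times[0,1]$ along each $1$-handle, together with arcs in the boundaries of the $0$-handles. On each such boundary sphere, these arcs lie in the graph formed by the boundaries of the islands and by at most $C$ disjoint curves that cross every bridge at most once. Up to isotopies that preserve the handles and the product structures of the $1$-handles, there are only finitely many such configurations.

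It follows that in each tube of $W$ the link consists of at most $C$ lines parallel to the core, in one of finitely many cross-sectional patterns. We move each pattern into the plane of the diagram. This adds one of finitely many braids at each end of the tube. In each ball of $W$ we are then left with a tangle from a universal finite list.

So $L$ is carried by $G$. Lemma \ref{lem:cost} (2) and Lemma \ref{lem:carried} now give
\begin{align*}
\sum_i\q(K_i)\le\q(L)\le C\q(K).
\end{align*}
This proves the proposition.
\end{proof}

\section{Proof of the main theorem by comparison with the cost}\label{sec:proof}

Theorem \ref{thm:formula} is the combination of Propositions \ref{prop:lower} and \ref{prop:upper}.

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{lem:subadd}. For the lower bound we may assume that $K=K_1\#\cdots\#K_n$ is non-trivial. Let $P_1,\dots,P_m$ be the prime summands of all the $K_i$, listed with multiplicity, so that $K=P_1\#\cdots\#P_m$. Applying in turn Lemma \ref{lem:subadd} and Propositions \ref{prop:upper}, \ref{prop:summands} and \ref{prop:lower}, we obtain
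\begin{align*}
\sum_{i=1}^n\e(K_i)\le\sum_{j=1}^m\e(P_j)\le C\sum_{j=1}^m\q(P_j)\le C\q(K)\le C\big(\e(K)+4\big).
\end{align*}
Since $\e(K)\ge6\pi$ by Theorem \ref{thm:FHW}, the right-hand side is at most $C\e(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $N(t)$ be the number of knot classes with $\e\le t$. There are exponentially many two-bridge knots with $n$ crossings \cite{ES87}, and their standard diagrams as four-plats have formulas of cost at most $Cn$. Together with Theorems \ref{thm:formula} and \ref{thm:FHW} this shows that
\begin{align*}
ct\le\log N(t)\le Ct\qquad\text{for large }t .
\end{align*}

Let $d(t)$ be the largest number of ways in which a class with $\e\le t$ can be written as an ordered sum of two classes. We first show that $\log d(t)=o(t)$. Suppose that such a class has $r$ distinct prime summands $P_j$, with multiplicities $n_j$. Theorem \ref{main} gives $\sum_jn_j\e(P_j)\le Ct$, and hence $\sum_jn_j\le Ct$. If $r$ is large, the upper bound for $N$ shows that at least half of the $P_j$ satisfy $\e(P_j)\ge c\log r$. So $r\le Ct/\log t$ for large $t$. By Schubert's theorem, the number of decompositions is
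\begin{align*}
\prod_j(1+n_j)\le\Big(1+\frac{Ct}r\Big)^r\le\exp(o(t)).
\end{align*}

By Lemma \ref{lem:subadd} we have
\begin{align}\label{eq:supermult}
N(s)N(t)\le d(s+t)N(s+t).
\end{align}
The bounded function $h(t):=t^{-1}\log N(t)$ therefore satisfies $h(2t)\ge h(t)-o(1)$. On the other hand, $\int_1^T(h(2t)-h(t))\frac{\mathrm dt}t$ is bounded in $T$. It follows that
\begin{align*}
\int_1^T|h(2t)-h(t)|\,\frac{\mathrm dt}t=o(\log T).
\end{align*}
Hence $h(2t)-h(t)\to0$ along a set $\Lambda$ of logarithmic density one. In other words, $N(2t)=N(t)^2\exp(o(t))$ on $\Lambda$.

Now let $0<\varepsilon<1$. A pair with $\e(K),\e(K')\le t$ that violates the asserted inequality satisfies $\e(K\#K')\le2(1-\varepsilon)t$. By \eqref{eq:supermult}, for $t\in\Lambda$ the number of such pairs is at most
\begin{align*}
d(2t)\,N\big(2(1-\varepsilon)t\big)\le\frac{d(2t)^2N(2t)}{N(2\varepsilon t)}\le N(t)^2\exp\big(-c\varepsilon t+o(t)\big).
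\end{align*}
Since there are $N(t)^2$ pairs in total, the corollary follows.
\end{proof}

\end{document}
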